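\documentclass[preprint,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp power threshold and coexisting limit tori of self-modulated optomechanical oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cavity mode coupled to a mechanical mode can oscillate with a quasi-periodically or chaotically modulated amplitude. Such states have been located numerically for selected dissipation constants, which leaves open how much pump power they require. In this work we determine this power in the resolved-sideband limit. Let $\kappa$ be the cavity linewidth in units of the mechanical frequency. We prove that the lowest normalized power supporting a recurrent non-periodic motion, over all detunings and all mechanical quality factors not smaller than one, is asymptotic to $4\kappa^3/(3\sqrt3\max J_1^2)\simeq2.27\,\kappa^3$, where $J_1$ is the Bessel function. Below this threshold quasi-periodicity and chaos are excluded for every initial condition. Above it, attracting limit tori exist in parameter regions that we give in closed form, along with the depth and the period of the modulation. Moreover, we show that any number $N$ of attracting tori can coexist at a power of order $N\kappa^3$. The results are proved for the full equations of motion and provide explicit rules for producing or avoiding self-modulation.
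\end{abstract}

\maketitle

\section{Introduction}
Radiation pressure couples the field of an optical cavity to the motion of a mechanical resonator, and makes even the simplest optomechanical device a nonlinear oscillator \cite{RMP}. Its classical dynamics includes static bistability \cite{Dorsel}, self-sustained oscillations \cite{Carmon05}, coexisting limit cycles \cite{Marquardt06,Krause} and chaos \cite{Carmon07,Bakemeier}. The limit cycles are well described by a power balance involving sums of Bessel functions \cite{Marquardt06}, which have recently been evaluated in closed form \cite{Russo}.

Much less is known analytically about self-modulated oscillations. Roque, Marquardt and Yevtushenko \cite{Roque} found limit tori and a quasi-periodic route to chaos in simulations, and argued that weaker dissipation lowers the drive needed for chaos. Christou, Kovanis, Giannakopoulos and Kominis \cite{Christou} traced the bifurcations of the limit cycles by numerical continuation, with the aim of finding predictable oscillations at low power. For optical and mechanical dissipation constants $\kappa=0.1$ and $\gamma=0.01$, they detected a Neimark-Sacker point at the normalized power $P=0.01$ and displayed a stable torus at $P=0.15$. Modulated states have also been studied in systems with additional degrees of freedom, such as a slow photothermal variable \cite{Marino} or further modes \cite{Asano}. To our knowledge, for the two-mode model there has been no proof that attracting tori exist, and no determination of the power below which self-modulation is impossible.

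In this work we settle both questions for a narrow cavity line. We show that the lowest power supporting self-modulation is
\begin{equation}
P_{\rm sm}(\kappa)=\left[\frac{4}{3\sqrt3\,\max_A J_1(A)^2}+o(1)\right]\kappa^3\simeq 2.27\,\kappa^3 ,\qquad \kappa\to0 .\label{main}
\end{equation}
For comparison, the two powers quoted above are $10\kappa^3$ and $150\kappa^3$.

More specifically, we use the fact that in a polaron frame the cavity is a Kerr resonator whose drive is phase-modulated by the mechanical motion \cite{Rabl,Nunnenkamp}. L\"orch \emph{et al.} \cite{Lorch} based their theory of optomechanical limit cycles on this picture. The resonant sideband of the drive has a strength set by the mechanical amplitude, and above the power (\ref{main}) it can make the Kerr resonator bistable. The amplitude then runs around a hysteresis loop, as in a relaxation oscillator \cite{Mishchenko}, and this slow cycle combines with the fast mechanical rotation into a torus. Averaging theorems for tori \cite{Novaes} do not apply directly, because the cycle becomes singular in the same limit in which averaging becomes valid. We therefore use the exponentially accurate averaging of Neishtadt \cite{Neishtadt}. Below the threshold we show that recurrent motion is planar, by a cone argument of the kind used by Smith \cite{Smith} and in the theory of inertial manifolds \cite{Temam}.

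Section II presents the model, the steady states of a resonant sideband and an exact Lyapunov function. In Section III we construct the limit tori, study their coexistence and accessibility, and prove Eq.~(\ref{main}). Section IV summarizes the results and their limitations.

\section{Fundamental Model and Sideband Steady States}
With the normalization of Ref.~\cite{Christou}, the cavity amplitude $a$ and the mechanical position $x$ obey
\begin{equation}
\dot a=\left[i(\Delta+x)-\frac{\kappa}{2}\right]a+\frac12,\qquad \ddot x+\gamma\dot x+x=P|a|^2 .\label{model}
\end{equation}
The detuning $\Delta$ and the dissipation constants $\kappa,\gamma$ are measured in units of the mechanical frequency, and $P>0$ is the normalized pump power. We assume $0<\gamma\le1$ throughout.

A trajectory is \emph{recurrent} if it belongs to its own $\omega$-limit set. We call it \emph{self-modulated} if it is recurrent but neither stationary nor periodic. Quasi-periodic motions are of this kind. By the variational principle and the Poincar\'e recurrence theorem \cite{Katok}, every compact invariant set of positive topological entropy also contains such a trajectory. We define $P_{\rm sm}(\kappa)$ as the infimum of the powers for which a self-modulated trajectory exists for some $\Delta\in\mathbb R$ and $\gamma\in(0,1]$.

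We set
\begin{equation}
P=p\kappa^3,\qquad w=\dot x+\gamma x,\qquad u=\kappa e^{iw}a .
\end{equation}
Since $\dot w=p\kappa|u|^2-x$, the passage to $(u,w,\dot w)$ is invertible. It turns Eq.~(\ref{model}), without approximation, into
\begin{align}
\dot u&=i\Delta u+\kappa\left[\left(ip|u|^2-\tfrac12\right)u+\tfrac12e^{iw}\right],\label{u}\\
\ddot w+\gamma\dot w+w&=f\equiv p\kappa\gamma|u|^2+p\kappa^2\left[\re(\bar ue^{iw})-|u|^2\right].\label{w}
\end{align}
We write $\zeta=(w,\dot w)$ and call $A=|\zeta|$ the mechanical amplitude. Because $d|u|/dt\le\kappa(1-|u|)/2$, all trajectories are bounded in forward time, and $|u|\le1$ on every compact invariant set.

\subsection*{Bifurcations of the Sideband Fixed Points}
For $w=A\sin\theta$ the drive in Eq.~(\ref{u}) is $e^{iw}=\sum_mJ_m(A)e^{im\theta}$. If $\Delta=n+\kappa\delta$ with integer $n$, the term $m=n$ is resonant. Keeping only this term, with $u=be^{in\theta}$, $\dot\theta=1$ and a prime for the derivative in $\tau=\kappa t$, gives the \emph{frozen equation}
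\begin{equation}
b'=K(b,F)\equiv\left[i(\delta+p|b|^2)-\tfrac12\right]b+\tfrac12F,\qquad F=J_n(A).\label{frozen}
\end{equation}
Its relation to the full system is established in Section III. Here we collect its properties, which are those of the classical Kerr resonator \cite{Drummond}.

The field $K$ points into the disc $\mathcal D=\{|b|\le2\}$ and has divergence $-1$. Hence there are no closed orbits and no homoclinic or heteroclinic loops. By the Poincar\'e-Bendixson theorem, every bounded half-orbit converges to a fixed point. In terms of $I=p|b|^2$, the fixed points are
\begin{equation}
b=\frac{F}{1-2i(\delta+I)},\qquad Q(I)\equiv I\left[1+4(\delta+I)^2\right]=pF^2 ,\label{fixed}
\end{equation}
and they satisfy $F\re b=|b|^2$. The Jacobian determinant is $\frac14dQ/dI$, so a fixed point is a hyperbolic sink exactly when $dQ/dI>0$. For $\delta>-\sqrt3/2$ this holds for all $I\ge0$. For $\delta\le-\sqrt3/2$ we have $dQ/dI=12(I-I_1)(I-I_2)$, with folds at
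\begin{equation}
I_{1,2}=\frac{-4\delta\mp\sqrt{4\delta^2-3}}{6}<-\delta,\qquad Q(I_1)-Q(I_2)=2(I_2-I_1)^3 .\label{folds}
\end{equation}
The sinks then form a lower branch $I<I_1$, present for $pF^2<Q(I_1)$, and an upper branch $I>I_2$, present for $pF^2>Q(I_2)$. At most one fixed point is not a sink, and it has $I_1\le I\le I_2$. Since $dQ(I_2)/d\delta=8I_2(\delta+I_2)<0$, the smallest value of $Q(I_2)$ is taken at the cusp $\delta=-\sqrt3/2$, and equals
\begin{equation}
q=\frac{4}{3\sqrt3}.
\end{equation}
Therefore, \emph{for $pF^2<q$ there is a single fixed point, which is a sink, whatever the value of $\delta$.}

For $n\ge1$ let $M_n=\max_A|J_n(A)|$ and $p_n=q/M_n^2$. The maximum is taken at the first extremum of $J_n$, and $M_n$ decreases strictly with $n$ \cite{Landau}. The tabulated values \cite{AS} $M_1=0.5819$ and $M_2=0.4865$ give $p_1\simeq2.27$ and $p_2\simeq3.25$.

We call a family of motions $(b(\tau),A(\tau))$ with $b\in\mathcal D$ \emph{adiabatic} if the following holds as $\kappa\to0$, uniformly over $\tau$-intervals of any fixed length: $A$ varies by $o(1)$, and $b$ stays within $o(1)$ of a solution of Eq.~(\ref{frozen}).

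\begin{lemma}\label{adiabatic}
Adiabatic motions have the following properties for small $\kappa$.

(a) Let $b_*(A)$ be a continuous branch of sinks over a compact interval, and let $r>0$ be small. A motion that comes within $r$ of the branch stays within $O(r)$ of it while $A$ remains in the interval. For each $\epsilon>0$ it is within $\epsilon$ of the branch after a transient bounded independently of $\kappa$. If the sink is the only fixed point, the last statement holds for every initial $b\in\mathcal D$.

(b) Let $W(b,A)$ be continuous and let $\mathcal U$ be an open, possibly empty, set. Suppose that $W>0$ at all fixed points outside $\mathcal U$ for $A=A_0$. Then there are $c,T,\mu_0>0$ such that every motion starting with $|A-A_0|\le\mu_0$ has a time $\tau\in[1,T]$ at which either $b\in\mathcal U$ or $\int_0^\tau W\,d\tau>c\tau$.
\end{lemma}

\begin{proof}
(a) The sinks attract the discs of radius $r$ around them (or all of $\mathcal D$) uniformly over compact parameter sets. Choose a time after which the frozen flow keeps these sets within $\min(r,\epsilon)/2$ of the sink, and iterate over intervals of that length.

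(b) Take $c$ smaller than the values of $W$ at the fixed points outside $\mathcal U$. Every frozen solution converges to a fixed point, so it satisfies one of the alternatives at some time $\tau\ge1$. Both alternatives persist under small perturbations of the motion, and finitely many of the resulting neighborhoods cover $\mathcal D$.
\end{proof}

\subsection*{Energy Balance}
Differentiation along Eq.~(\ref{model}) shows that
\begin{equation}
H=\tfrac12(x^2+\dot x^2)-P\left[(\Delta+x)|a|^2-\im a\right]\quad\text{obeys}\quad \dot H=-\gamma\dot x^2+P\kappa\im(\bar a\dot a).\label{H}
\end{equation}
This identity yields a Lyapunov function on half of the phase space, for all parameter values.

\begin{lemma}\label{lyap}
A recurrent trajectory whose closure lies in the region $\im a<0$ is stationary.
\end{lemma}

\begin{proof}
Write $\kappa a=\rho e^{-i\chi}$ with $0<\rho\le1$ and $0<\chi<\pi$. Then $\dot\rho=\kappa(\cos\chi-\rho)/2$ and $\kappa^2\im(\bar a\dot a)=-\rho^2\dot\chi$. The function
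\[
V=H+\frac P\kappa\left[\rho^2\chi-2\int_0^\rho s\arccos s\,ds\right]
\]
therefore satisfies
\[
\dot V=-\gamma\dot x^2+P\rho\,(\cos\chi-\rho)(\chi-\arccos\rho)\le-\gamma\dot x^2 ,
\]
because the cosine decreases on $[0,\pi]$. Recurrence forces $V$, and hence $x$, to be constant. Then $a$ solves a damped linear equation with constant coefficients and, being recurrent, is constant too.
\end{proof}

\section{Self-modulated Oscillations and Their Threshold}
We first construct tori in the regime
\begin{equation}
P=p\kappa^3,\qquad \Delta=n+\kappa\delta,\qquad\gamma=\Gamma\kappa^2,\label{scaling}
\end{equation}
with $p,\delta,\Gamma$ and the sideband order $n\ge1$ fixed. We then show that no other choice of $\Delta$ and $\gamma$ produces self-modulation at an asymptotically lower power. The letters $C,c$ denote positive constants independent of $\kappa$.

\subsection*{Limit Tori}
The hysteresis loop lies on a flank where $|J_n|$ decreases. On the upper branch the light amplifies the motion, which weakens the sideband until the field drops to the lower branch. There friction dominates, and the sideband recovers until the field jumps back.

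\begin{theorem}\label{tori}
Let $n\ge1$ and $\delta<-\sqrt3/2$. Suppose that $0<A_1<A_2$ satisfy
\begin{equation}
pJ_n(A_1)^2=Q(I_1),\qquad pJ_n(A_2)^2=Q(I_2),\qquad \frac{dJ_n^2}{dA}<0\ \text{ on }[A_1,A_2],\label{flank}
\end{equation}
and that
\begin{equation}
\frac{2nI_1}{A_1^2}<\Gamma<\frac{2nI_2}{A_2^2}.\label{tongue}
\end{equation}
Then, for all sufficiently small $\kappa$, Eq.~(\ref{model}) with the parameters (\ref{scaling}) has an attracting invariant two-torus. On it, the amplitude sweeps the interval $[A_1,A_2]$ up to $o(1)$, and each modulation cycle lasts a time $[T_0+o(1)]/\kappa^2$, where
\begin{equation}
T_0=\int_{A_1}^{A_2}\left[\frac{2A}{2nI_{\rm up}(A)-\Gamma A^2}+\frac{2A}{\Gamma A^2-2nI_{\rm low}(A)}\right]dA\label{period}
\end{equation}
and $I_{\rm up},I_{\rm low}$ are the two stable branches of Eq.~(\ref{fixed}). These statements are uniform on any compact interval of values of $\Gamma$ satisfying (\ref{tongue}). For small $\kappa$, the motion on the torus is quasi-periodic for uncountably many $\Gamma$ in such an interval.
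\end{theorem}

\begin{proof}
\emph{Step 1: averaging.} Let $A$ range over a fixed compact interval of $(0,\infty)$ with $[A_1,A_2]$ in its interior. Put $w=A\sin\theta$, $\dot w=A\cos\theta$, $u=be^{in\theta}$ and $E=e^{i(A\sin\theta-n\theta)}$. Equations (\ref{u}) and (\ref{w}) become
\begin{gather*}
\dot A=\kappa^2h\cos\theta,\qquad \dot\theta=1-\kappa^2\frac{h\sin\theta}{A},\qquad \dot b=\kappa\left[K(b,0)+\tfrac12E\right]+in\kappa^2b\,\frac{h\sin\theta}{A},\\
h=p\left[\re(\bar bE)-(1-\Gamma\kappa)|b|^2\right]-\Gamma A\cos\theta .
\end{gather*}
The means over $\theta$ of $E$ and $E\cos\theta$ are $J_n(A)$ and $nJ_n(A)/A$. Hence the mean of $h\cos\theta$ is
\begin{equation}
G(b,A)=\frac{npJ_n(A)\re b}{A}-\frac{\Gamma A}{2},\qquad\text{and}\qquad G=\frac{2nI-\Gamma A^2}{2A}\ \text{ at the fixed points (\ref{fixed}).}\label{G}
\end{equation}
We take $\theta$ as the independent variable and $Z=(b,A/\kappa)\in\mathbb R^3$ as the unknown. Then $dZ/d\theta$ is $\kappa$ times a $2\pi$-periodic field with mean $(K,G)+O(\kappa)$. This field is analytic in $Z$ and bounded, uniformly in $\kappa$, on a complex neighborhood of fixed width of the region considered.

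Under these hypotheses, Neishtadt's theorem \cite{Neishtadt} provides a $2\pi$-periodic change of variables $Z\to Z+O(\kappa)$ after which, with $\tau=\kappa\theta$,
\begin{equation}
Z'=X(Z)+R(Z,\theta),\qquad X=(K,G)+O(\kappa),\qquad R=O(e^{-c_0/\kappa}),\label{normal}
\end{equation}
with the same bounds for the $Z$-derivatives. The constants do not depend on the length of the region, which here is of order $1/\kappa$. Indeed, if $R$ has zero mean, the substitution $Z\to Z+\kappa\int_0^\theta R\,d\theta$ replaces it by a term of size $C\kappa\|R\|/\sigma$ on a complex neighborhood narrower by $\sigma$, and the mean of that term is added to $X$. One makes one such step with $\sigma$ of order one. It is followed by about $c/\kappa$ steps with $\sigma$ a large multiple of $\kappa$, each of which halves $\|R\|$.

We keep the names $b,A$ for the new variables. They satisfy $b'=K+O(\kappa)$ and $A'=\kappa G+O(\kappa^2)$, so the motions are adiabatic.

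\emph{Step 2: the cycle.} By (\ref{tongue}) and (\ref{G}), $G>0$ on the upper branch and $G<0$ on the lower branch over $[A_1,A_2]$, including the fold points. The same signs hold on the parts of the branches just outside this interval. Fix $A_m\in(A_1,A_2)$ and a small $r>0$, and consider the section
\[
\Sigma=\{A=A_m,\ |b-b_{\rm up}(A_m)|\le r,\ \theta\in\mathbb R/2\pi\mathbb Z\}.
\]
Let $\mu>0$ be arbitrarily small. We apply Lemma~\ref{adiabatic}(a) first near $A_m$, so that $r$ does not depend on $\mu$, and then along the branch. It shows that every trajectory leaving $\Sigma$ follows the upper branch, with increasing amplitude, up to $A_2-\mu$.

At $A=A_2$ the only fixed points are the fold, where $G>0$, and the lower sink. Apply Lemma~\ref{adiabatic}(b) with $W=G$ and with $\mathcal U$ a small disc around that sink. Until the trajectory enters $\mathcal U$, its amplitude grows at a mean rate of at least $c\kappa/2$, with $c$ independent of $\mu$. Within a time $C\mu/\kappa$ it therefore enters $\mathcal U$ or reaches $A_2+\mu$. In the second case the lower sink is the only fixed point and captures it in a bounded time. During this passage $|A-A_2|\le\mu+O(\kappa)$.

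The trajectory next follows the lower branch down to $A_1+\mu$. It passes to the upper branch by the same argument with $W=-G$, and crosses $\Sigma$ transversally with $b-b_{\rm up}=o(1)$. We obtain a smooth return map $(b,\theta)\mapsto(B,\Theta)$ of $\Sigma$ into its interior. Integrating $A'=\kappa G+O(\kappa^2)$ along the branches, and using that $\mu$ is arbitrary, gives the return time $\tau_r=[T_0+o(1)]/\kappa$ and the stated amplitude range.

\emph{Step 3: the linearized flow.} Let $\Phi(\tau_2,\tau_1)$ be the propagator of the variational equation of (\ref{normal}) along one such cycle, and $\wedge^2\Phi$ its action on areas. We claim that there is $c_1>0$ such that, for every $\epsilon>0$ and small $\kappa$,
\begin{equation}
\|\Phi(\tau_2,\tau_1)\|\le e^{\epsilon/\kappa}\quad(0\le\tau_1\le\tau_2\le\tau_r),\qquad \|\wedge^2\Phi(\tau_r,0)\|\le e^{-c_1/\kappa}.\label{Phi}
\end{equation}
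Since $\partial/\partial Z_3=\kappa\,\partial/\partial A$, the Jacobian of (\ref{normal}) is
\[
\mathcal J+O(\kappa),\qquad \mathcal J=\begin{pmatrix}\partial_bK&0\\ \partial_bG&0\end{pmatrix}.
\]
It is bounded, so the fold passages and the transients contribute at most a factor $e^{C\mu/\kappa}$.

Cut the remaining time into intervals of a fixed length $T$. On each of them the Jacobian is arbitrarily close to the value of $\mathcal J$ at a sink. That matrix has a simple zero eigenvalue and two eigenvalues with negative real part, so $\|e^{s\mathcal J}\|\le C_\mu$ for all $s\ge0$. The intervals thus contribute at most $(2C_\mu)^{C/(\kappa T)}$. Choosing first $\mu$ small and then $T$ large proves the first bound.

For $A$ in a fixed neighborhood of $A_m$ we also have $\|\wedge^2e^{T\mathcal J}\|\le Ce^{-\lambda T}$, with $C,\lambda>0$ independent of $\mu$. For large $T$, each interval in this neighborhood contracts areas by at least $e^{-\lambda T/2}$, and these intervals fill a time of at least $c/\kappa$. Elsewhere we use $\|\wedge^2\Phi\|\le\|\Phi\|^2$ and the first bound. This proves the second bound.

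\emph{Step 4: the invariant torus.} Along a trajectory, $X(Z(\tau))$ solves the variational equation up to a forcing $O(e^{-c_0/\kappa})$. Let $Y_0,Y_1$ be the velocities $Z'$ at the start and the end of the cycle, and let $\Phi=\Phi(\tau_r,0)$. Variation of constants and (\ref{Phi}) give
\begin{equation}
\Phi Y_0=Y_1+O(e^{-c_0/2\kappa}).\label{transport}
\end{equation}
Let $\ell$ denote the third component, so that $\ell(Y_1)\ge c$, and let $\Pi$ be the projection along $Y_1$ onto the $b$-plane. For a displacement $\xi$ in that plane, the derivatives of the return map are
\[
\partial_bB\,\xi=\Pi\Phi\xi,\quad \partial_b\Theta\,\xi=-\frac{\ell(\Phi\xi)}{\kappa\,\ell(Y_1)},\quad \partial_\theta B=-\kappa\,\Pi\Phi Y_0,\quad \partial_\theta\Theta=\frac{\ell(\Phi Y_0)}{\ell(Y_1)} .
\]
Furthermore,
\[
|\Pi\Phi\xi|\le C|\Phi\xi\wedge Y_1|\le C|(\wedge^2\Phi)(\xi\wedge Y_0)|+Ce^{-c_0/2\kappa}|\Phi\xi| .
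\]
By (\ref{Phi}) and (\ref{transport}) there is thus $c>0$ such that, with $\nu=e^{-c/\kappa}$,
\begin{equation}
|\partial_bB|,\ |\partial_\theta B|,\ |\partial_\theta\Theta-1|\le\nu^4,\qquad|\partial_b\Theta|\le\nu^{-1}.
\end{equation}

We conclude as in the annulus principle \cite{Shilnikov}. Consider graphs $b=\beta(\theta)$ in $\Sigma$ with Lipschitz constant at most $\nu^2$. Along such a graph $d\Theta/d\theta=1+O(\nu)$ and $dB/d\theta=O(\nu^4)$, so its image is a graph of the same class. A point at distance $d$ from a graph, at equal $\theta$, is mapped to within $(\nu^4+\nu)d$ of the image graph. Hence there is a unique invariant graph in this class, and it attracts all of $\Sigma$. The trajectories through it form the attracting torus. The normal contraction rate $O(\nu)$ is smaller than the square of the tangential rate $1+O(\nu)$, so the graph is of class $C^2$ \cite{HPS}.

On the graph the return map is a circle diffeomorphism, whose lift has rotation number $[T_0+o(1)]/(2\pi\kappa^2)$. At fixed $\kappa$ this number is continuous in $\Gamma$. The function $T_0$ is strictly convex in $\Gamma$, so it is not constant on any interval. For small $\kappa$ the rotation number therefore takes uncountably many irrational values. By Denjoy's theorem \cite{Katok}, the map is then conjugate to an irrational rotation.
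\end{proof}

\subsection*{Multistability and Basins of Attraction}
The conditions are particularly simple for $n=1$ and $\delta=-1$, that is, for $\Delta=1-\kappa$. Then $I_1=1/2$ and $I_2=5/6$, and (\ref{flank}), (\ref{tongue}) require, on a decreasing flank of $J_1^2$,
\begin{equation}
pJ_1(A_1)^2=1,\qquad pJ_1(A_2)^2=\tfrac{25}{27},\qquad 1<\Gamma A_1^2<\Gamma A_2^2<\tfrac53 .\label{simple}
\end{equation}

Many flanks can satisfy (\ref{simple}) at once. For large $A$, the maxima of $J_1^2$ have height $[2+o(1)]/(\pi A)$ and spacing $\pi+o(1)$ \cite{AS}. Take $p$ large, $L=3p/5$ and $\Gamma=5/(3L^2)$. Every flank contained in $(\sqrt{3/5}\,L,L)$ starts from $pJ_1^2\ge10/(3\pi)+o(1)>1$ and ends at zero, so it satisfies (\ref{simple}). The number of these flanks is $[1-\sqrt{3/5}+o(1)]L/\pi$, which exceeds $p/24$. Their tori have disjoint amplitude ranges. Therefore, \emph{for every large $N$ and all $\kappa$ below a bound depending on $N$, at least $N$ attracting tori coexist at the power $P=24N\kappa^3$.}

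A single torus can instead be made widely accessible. Consider
\begin{equation}
P=4\kappa^3,\qquad\Delta=1-\kappa,\qquad\gamma=\kappa^2/5 .
\end{equation}
The values $J_1(2.4)=0.520$ and $J_1(2.6)=0.471$ \cite{AS} give $2.4<A_1<A_2<2.6$, so (\ref{simple}) holds. For $A>A_2$ we have $4J_1^2<25/27$, because the later extrema of $|J_1|$ are below $0.35$. The only fixed point is then the lower sink, where $2I<1<\Gamma A^2$ and $G<0$.

For $0<A<A_1$ we have $G>0$ at every fixed point. This is clear if $I\ge1$. If $I<1$, the identity $Q(I)-1=(I-1)(2I-1)^2$ gives $J_1\le1/2$, so $A<1.3$, since $J_1(1.3)=0.522$. Then $J_1\ge A/2-A^3/16>0.39A$, and Eq.~(\ref{fixed}) gives $2I\ge8J_1^2/5>A^2/5$.

By Lemma~\ref{adiabatic}, the amplitude drifts toward $[A_1,A_2]$ from both sides and the trajectory joins the cycle of Step 2. Hence \emph{any compact set of initial conditions with $|u|\le1$ and $A\in(0,A_1)\cup(A_2,\infty)$ lies in the basin of this torus when $\kappa$ is small enough.}

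\subsection*{Threshold of Self-modulation}
We now let $\Delta$ and $\gamma$ depend on $\kappa$ in an arbitrary way.

\begin{theorem}\label{threshold}
As $\kappa\to0$, $P_{\rm sm}(\kappa)/\kappa^3\to p_1$. If the detuning is restricted to $|\Delta-n|\le1/2$ for a fixed $n\ge1$, the limit is $p_n$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $p>p_n$. Between the first maximum of $J_n$ and the next zero there is a point where $pJ_n^2=q$ and $dJ_n^2/dA<0$. For $\delta$ slightly below $-\sqrt3/2$, Eq.~(\ref{flank}) therefore has solutions $A_1<A_2$ near this point. By (\ref{folds}), $A_2-A_1=O((I_2-I_1)^3)$. Thus $A_2^2/A_1^2<I_2/I_1$ close to the cusp, and the interval (\ref{tongue}) is not empty. Theorem~\ref{tori} then gives quasi-periodic trajectories for all small $\kappa$.

\emph{Lower bound.} Fix $\bar p<p_1$. Suppose that self-modulated trajectories exist along a sequence $\kappa\to0$ with $p\le\bar p$. Let $\Omega$ be the $\omega$-limit set of such a trajectory, which is dense in it. Let $n$ be an integer nearest to $\Delta$, and put $\delta=(\Delta-n)/\kappa$.

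We pass to subsequences freely. Thus $p$ converges, $\delta$ converges or $|\delta|\to\infty$, and each case distinction below has the same outcome for all members of the sequence. The frozen equation is understood with the limiting $p$ and $\delta$. A \emph{window} is a $t$-interval of length $T/\kappa$ with $T$ fixed. Constants may depend on $T$, but not on $n$, $A$, $\Delta$ or $\gamma$.

\emph{Step 1: reduction on a window.} On $\Omega$, the force $f$ and its Lipschitz constant are $O(\kappa^2+\kappa\gamma)$. The propagator of the free damped oscillator is bounded by $Ce^{-\gamma t/2}$, so $|\zeta|\le C(\kappa^2/\gamma+\kappa)$ on $\Omega$. If $\gamma\ge\kappa^{3/2}$, this gives $\zeta=O(\sqrt\kappa)$. If $\gamma<\kappa^{3/2}$, it gives $\ddot w+w=O(\kappa^2)$. In both cases, on every window,
\begin{equation}
\zeta=A(\sin\vartheta,\cos\vartheta)+O(\sqrt\kappa),\qquad\vartheta=t+{\rm const},\label{window}
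\end{equation}
with constant $A$. The non-resonant response
\[
y=\sum_{m\ne n}\frac{J_m(A)e^{im\vartheta}}{2i(m-\Delta)}
\]
is uniformly bounded, by the Cauchy-Schwarz inequality and $\sum_mJ_m^2=1$. It solves $\dot y-i\Delta y=\frac12[e^{iA\sin\vartheta}-J_n(A)e^{in\vartheta}]$. By Eq.~(\ref{u}), the variable $b=e^{-in\vartheta}(u-\kappa y)$ satisfies
\begin{equation}
b'=K(b,J_n(A))+o(1)\label{reduced}
\end{equation}
on the window, with $\tau=\kappa t$. If $|\delta|\to\infty$, the same holds with the current value of $\delta$ in $K$.

\emph{Step 2: contraction of the field.} For two trajectories in $\Omega$, put $\xi=u_1-u_2$ and $\eta=\zeta_1-\zeta_2$. We claim that $T$ can be chosen such that
\begin{equation}
|\xi(t_1)|\le\tfrac18|\xi(t_0)|+C\|\eta\|,\qquad\|\xi\|\le C\left(|\xi(t_0)|+\|\eta\|\right)\label{squeeze}
\end{equation}
on every window $[t_0,t_1]$ with $\eta(t_1)=O(\sqrt\kappa)$. Here $\|\cdot\|$ is the maximum over the window.

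If $|\delta|\to\infty$, put $b_0=iJ_n(A)/(2\delta)=o(1)$. Equation (\ref{reduced}) gives $|b-b_0|'\le-\frac12|b-b_0|+o(1)$. Since the window may start arbitrarily far in the past, $u=o(1)$ on $\Omega$. Then $|\xi|'\le[-\frac12+o(1)]|\xi|+\frac12|\eta|$, which gives (\ref{squeeze}).

Now let $\delta$ converge. The two trajectories satisfy (\ref{window}) with the same $A$ and $\vartheta$. It suffices to show that both have $u=b_*e^{in\vartheta}+o(1)$ with the same sink $b_*$, taken from a fixed compact family of sinks. Indeed, $\tilde\xi=\xi e^{-in\vartheta}$ then obeys
\[
\tilde\xi'=\left[\partial_bK(b_*)+o(1)\right]\tilde\xi+O(|\eta|),
\]
and we choose $T$ with $\|e^{T\partial_bK(b_*)}\|\le1/10$ on the family. When this sufficient condition holds, we say that $\Omega$ \emph{follows a sink}.

If $n\ne0$, then $pJ_n(A)^2\le\bar pM_1^2<q$ for all $A$. The frozen equation has a single sink, which attracts $\mathcal D$ uniformly in $F$. Applying (\ref{reduced}) on a window extended into the past shows that $\Omega$ follows a sink. The same argument applies if $n=0$ and either $\delta>-\sqrt3/2$ or $p<q$ in the limit.

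\emph{Step 3: the statically bistable case.} It remains to prove the claim for $n=0$, $\delta\le-\sqrt3/2$ and $p\ge q$. Here $b=u+O(\kappa)$, and the motions $(u,|\zeta|)$ in $\Omega$ are adiabatic. Let $A^\circ$ be the first solution of $J_0(A)=M_1$. On $(0,A^\circ]$ the function $J_0$ is positive and decreasing, and $J_1>0$. For $A\ge A^\circ$ we have $|J_0|\le M_1$, since the later extrema of $|J_0|$ are below $0.41$. Let $A_{\min}$ and $A_{\max}$ be the limits of the smallest and the largest amplitude on $\Omega$.

If $A_{\min}\ge A^\circ$, the sink is unique at all relevant amplitudes, and $\Omega$ follows it as before.

Suppose next that $A_{\min}<A^\circ$ and $A_{\max}>0$, so that $\gamma<\kappa^{3/2}$. The function $\mathcal E=H+p\kappa^2w|u|^2$ equals $A^2/2+O(\kappa)$ at bounded amplitudes. By (\ref{H}),
\[
\dot{\mathcal E}=-\gamma\dot x^2+p\kappa^2\left[\im(\bar u\dot u)+w\frac{d|u|^2}{dt}\right].
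\]
We drop the friction term, insert Eqs.~(\ref{u}) and (\ref{window}), and average over each period of $\vartheta$, during which $u$ changes by $O(\kappa)$. The increment of $\mathcal E$ over a window is then at most
\begin{equation}
p\kappa^2\left[\int W\,d\tau+o(1)\right],\qquad W=\im\left[\bar b\,K(b,J_0(A))\right]+AJ_1(A)\im b .\label{drift}
\end{equation}
By (\ref{fixed}), $W<0$ at every fixed point with $I<-\delta$, provided that $0<A\le A^\circ$.

Let $A_0\in(0,A^\circ]$, and let $\mathcal U$ be a small neighborhood of the fixed point with $I\ge-\delta$ at $A=A_0$, or the empty set if there is none. Apply Lemma~\ref{adiabatic}(b) repeatedly to $-W$. On a sufficiently long window with $A=A_0+o(1)$, a trajectory that avoids $\mathcal U$ has $\int W\,d\tau\le-1$. Hence
\begin{quote}
($*$) on such a window, either the trajectory enters $\mathcal U$, or $\mathcal E$ is smaller at the end than at the start.
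\end{quote}

If $A_{\max}>A^\circ$, the dense trajectory climbs from amplitudes near $A_{\min}$ to the level $\mathcal E=(A^\circ)^2/2$. This takes longer than any window. Consider the window ending when that level is first reached. It contradicts ($*$), because at $A^\circ$ the only fixed point has $I<I_1<-\delta$ and $\mathcal U$ is empty.

Thus $A_{\max}\le A^\circ$. Apply ($*$) to a window ending at a point where $\mathcal E$ is maximal on $\Omega$. It shows that $\Omega$ comes close to a fixed point with $I\ge-\delta>I_2$ at $A=A_{\max}$. This point lies on the upper branch. Since $J_0$ decreases, that branch extends over all amplitudes from $0$ to slightly beyond $A_{\max}$. The dense trajectory also comes close to the branch, and by Lemma~\ref{adiabatic}(a) it never leaves. So $\Omega$ follows a sink.

Finally, suppose that $A_{\max}=0$. The projections of $\Omega$ onto the $u$-plane converge, in the Hausdorff metric, to a compact invariant set of the frozen equation with $F=1$. If this set contains a sink, $\Omega$ follows it by Lemma~\ref{adiabatic}(a). Otherwise every orbit in the set converges in both time directions to the single fixed point that is not a sink. There are no homoclinic orbits, so the set reduces to that point. It has $I\le I_2<-\delta$, and hence $\im b<0$. Since $w=o(1)$, we get $\im a<0$ on $\Omega$. By Lemma~\ref{lyap} the trajectory is stationary, contrary to our assumption. This completes the proof of (\ref{squeeze}).

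\emph{Step 4: planarity.} The difference $\eta$ obeys the damped oscillator equation with a forcing bounded by $C(\kappa^2+\kappa\gamma)(|\xi|+|\eta|)$.

If $\gamma\ge\kappa^{3/2}$, taking suprema over all times gives $\sup|\eta|\le C\sqrt\kappa\sup|\xi|$. Estimate (\ref{squeeze}) holds on every window and gives $\sup|\xi|\le C\sup|\eta|$. Both suprema therefore vanish, and $\Omega$ is a single point.

If $\gamma<\kappa^{3/2}$, then on every window
\[
\|\eta\|\le[1+o(1)]\,|\eta(t_1)|+C\kappa\|\xi\| .
\]
Suppose that $\xi(t_1)\ne0$ and $|\eta(t_1)|\le\sqrt\kappa\,|\xi(t_1)|$. Then (\ref{squeeze}) applies, and its second part yields
\[
\|\eta\|\le2\sqrt\kappa\,|\xi(t_1)|+C\kappa|\xi(t_0)| .
\]
Inserting this into the first part gives $|\xi(t_0)|\ge4|\xi(t_1)|$ for small $\kappa$, and consequently $|\eta(t_0)|\le\sqrt\kappa\,|\xi(t_0)|$. The assumption thus reproduces itself one window earlier, with $|\xi|$ at least four times larger. Iteration contradicts $|\xi|\le2$.

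Hence $|\xi|\le\kappa^{-1/2}|\eta|$ for all pairs of points of $\Omega$, so $u$ is a Lipschitz function of $\zeta$ there. Equation (\ref{w}) then defines a Lipschitz vector field on the projection of $\Omega$ onto the $\zeta$-plane, which we extend to the whole plane. By the Poincar\'e-Bendixson theorem, a recurrent trajectory of this planar field is stationary or periodic. The projection is one-to-one, so the same is true of the original trajectory. This contradiction proves the lower bound.

If $|\Delta-n|\le1/2$ for a fixed $n\ge1$, the proof is the same with $\bar p<p_n$ and $M_n$ in place of $M_1$, and Step 3 is not needed.
\end{proof}

Outside Step 3, the argument for planarity uses only that $\Omega$ is compact and invariant, and Step 3 does not arise for $\Delta\ge0$. For such detunings, with $p\le\bar p<p_1$ and small $\kappa$, every compact invariant set therefore embeds in the plane. This excludes frequency-locked tori as well.

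\section{Summary and Conclusions}
The lowest pump power at which the fundamental optomechanical oscillator can be self-modulated has been determined in the resolved-sideband limit. It is asymptotic to $2.27\,\kappa^3$, the power at which the strongest motional sideband first reaches the cusp of Kerr bistability. For any smaller coefficient and small $\kappa$, all recurrent motions are steady states or periodic oscillations, regardless of the detuning, the mechanical damping $\gamma\le1$ and the initial conditions.

For any larger coefficient, attracting tori have been shown to exist near the first blue sideband, for mechanical damping of order $\kappa^2$. Equations (\ref{flank})--(\ref{period}) give their parameter regions, amplitude ranges and modulation periods. The parameters can be chosen so that one torus is reached from a wide range of initial amplitudes, or so that arbitrarily many tori coexist at a power proportional to their number.

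The theorems concern the noiseless classical model and are asymptotic. They give no explicit bound on how small $\kappa$ must be, so the value $2.3\times10^{-3}$ obtained from Eq.~(\ref{main}) at $\kappa=0.1$ is an extrapolation. Condition (\ref{tongue}) has been proved sufficient for a torus, but not necessary. At its boundaries a zero of $G$ passes through a fold. We expect these boundaries to be limits of Neimark-Sacker curves such as those computed in Ref.~\cite{Christou}, but have not proved this. Finally, Eq.~(\ref{main}) is a lower bound for the onset of chaos, and we have not determined whether chaos already occurs immediately above it.

\end{document}
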